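# Bounding and cancelling symmetry breaking in trapped ion rings

Claude

*Autonomous unpublished manuscript*

**A ring of trapped ions combines periodic boundary conditions with control of single particles, provided that stray electric fields do not pin it. Its translational symmetry has been demonstrated at millikelvin energies [1], but its rotational levels are only tens of picokelvin apart, and at that scale higher multipoles of the stray field matter. Here we treat all multipoles analytically. We prove an explicit bound on the rotational barrier, which is below 0.5 pK for fifteen ions in the existing trap when the residual multipoles obey a stated tolerance. We also find the exact exponential rate at which the worst-case barrier falls with the ion number $N$. We then show that nulling the controllable fields is not the best compensation. If $\xi$ is the ratio of the ring radius to the length scale of the stray potential, nulling leaves a barrier of order $\xi^N$. For almost every stray pattern, a suitable nonzero homogeneous field lowers it to order $\xi^{2N}$, and $K<N$ adjustable multipoles lower it to the optimal order $\xi^{(K+1)N}$. In the quantum many-body problem, homogeneous fields restore the degeneracy of the ground state exactly. A few electrodes can therefore undo the pinning caused by multipoles that they cannot address.**

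Ion rings have been proposed for simulating Hawking radiation [2] and for studying the collective rotation of identical particles [3]. Such experiments need a crystal that turns freely. The usual figure of merit is the rotational barrier, the energy needed to advance every ion by one site. Li *et al.* [1] observed a ten-ion ring delocalize at a calculated barrier of $(6\pm3)$ mK. They estimated that homogeneous fields controlled to 0.1 V/m would be harmless even at 1 pK, and they left the effect of higher multipoles open.

The closest theoretical work is that of Wang *et al.* [4], who computed the barrier numerically for three particular imperfections and found that it drops rapidly with ion number. In large rings, compensation has been carried out [5] and recently proposed [6] by using many electrodes to null the tangential field point by point. Quantum rotation has been reached in crystals a few micrometres across, through tunnelling of three ions [7] and by spinning two ions at about 100 kHz [8,9]. These works do not bound the barrier for a general stray potential, and they aim to remove the stray field itself. Here we give such a bound, and we use the elasticity of the crystal to cancel the barrier while the stray field remains.

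We adopt the model that reproduced the measured tangential frequencies in ref. [1], and allow an arbitrary stray potential. The $N\ge2$ ions lie on a circle of radius $R$ at angles $\theta_1<\dots<\theta_N<\theta_1+2\pi$. In units of $e^2/(8\pi\varepsilon_0R)$, their energy is

$$V=\sum_{i<j}\frac{1}{\sin\frac{\theta_j-\theta_i}{2}}+\sum_jU(\theta_j),\qquad U(\theta)=\sum_{p\ne0}U_pe^{ip\theta},\quad U_{-p}=\overline{U_p}.\tag{1}$$

A homogeneous field contributes $U_1$, a quadrupole $U_2$, and so on. We write $\theta_j=\phi+2\pi j/N+u_j$ with $\sum_ju_j=0$, and call $W(\phi)$ the minimum of $V$ at fixed orientation $\phi$. Relabelling the ions shows that $W$ has period $2\pi/N$, so $W=\sum_mW_me^{imN\phi}$. The barrier $V_B=\max W-\min W$ obeys

$$2\max_{m\ge1}|W_m|\le V_B\le4\sum_{m\ge1}|W_m|.\tag{2}$$

Under the conditions below, the minimizing configuration is unique and moves continuously with $\phi$. Then $V_B$ is the true activation energy for rotation, and the barrier obtained by dragging one ion, as in ref. [1], cannot exceed it.

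Our first result bounds $V_B$ without truncating in the field strength or the multipole order. With $s_l=\sin(\pi l/N)$, define

$$\lambda=\sum_{l=1}^{N-1}\Big(\frac1{s_l}-\frac{s_l}2\Big),\qquad\mu=\frac2{s_1}-s_1,\qquad\rho=\frac15\sqrt{\frac\mu\lambda},$$

except that $\mu=\lambda=1/2$ for $N=2$. We measure the stray potential by

$$S(\eta,\rho)=2\sum_{p\ge1}p|U_p|\,e^{p\rho}\cosh p\eta,\qquad\Delta=S(\eta,\rho)-S(\eta,0).$$

*If $\max|U''|<N/4$ and $S(\eta,\rho)\le0.118\sqrt{\lambda\mu}$ for some $\eta>0$, then for every $m\ge1$*

$$|W_m-NU_{mN}|\le\frac{\Delta}{m}\,e^{-mN\eta},\qquad\text{and}\qquad V_B\le\frac{4S(\eta,\rho)}{e^{N\eta}-1}.\tag{3}$$

The term $NU_{mN}$ is the corrugation felt by a rigid polygon. The remainder contains every process in which the crystal deforms and mixes different multipoles. Related estimates are known for resonances of circle maps [10] and for periodic orbits of analytic twist maps [11]. Equation (3) covers the full long-range Coulomb interaction, with explicit constants for every $N$.

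The trap of ref. [1] has $R=45$ μm and holds fifteen $^{40}$Ca$^+$ ions at a height $h\approx390$ μm. Let $E_p$ be the amplitude of the tangential field of the $p$th multipole on the ring. For any phases of the multipoles, equations (2) and (3) give

$$E_p\le17^{\,1-p}\times0.1\ \text{V/m for all }p\quad\Longrightarrow\quad V_B/k_B<0.5\ \text{pK}.\tag{4}$$

This is ten orders of magnitude below the barrier at which delocalization was observed. It is also about 1% of the rotational quantum $N\hbar^2/(2MR^2)=k_B\times45$ pK, where $M$ is the ion mass. The case $p=1$ is the control already achieved. The higher multipoles have not been measured, so for them equation (4) is a tolerance to be met. If all multipoles with $p\ge4$ are thirty times larger, in proportion to the uncompensated field of 3 V/m, the bound is 0.13 nK.

The ratio 17 in equation (4) comes from the geometry. Suppose the potential on the electrode plane deviates from its ideal value by at most a fixed $\Phi_0>0$, and let $B_N$ be the supremum of the barrier over all such patterns. *For any $\Phi_0$,*

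$$\lim_{N\to\infty}B_N^{1/N}=\frac{R}{h+\sqrt{h^2+R^2}}.\tag{5}$$

For the trap above, this rate is $1/17.4$ per ion. Equation (5) makes exact the design principle of refs. [1,4] that a small ring should be held far from the surface.

The mixing of multipoles can also be put to use. A stray potential that is analytic near the ring centre and varies over a length $R/\xi$ has coefficients

$$U_p=\xi^pa_p(\xi),\qquad|a_p(\xi)|\le A^p,\qquad a_p(\xi)\to a_p\ \text{ as }\xi\to0,\tag{6}$$

for $p\ge1$ and some constant $A$. We show in Methods that $\xi^{-mN}W_m$ tends to a polynomial $P_m(a_1,\dots,a_{mN})$ that contains no complex conjugates. For two ions on a ring, $P_1=2(a_2+a_1^2)$. The pinning by a quadrupole is thus cancelled at leading order by a homogeneous field with $a_1=\pm i\sqrt{a_2}$. The field deforms the crystal, and the energy of this deformation depends on orientation in just the opposite way.

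Our second result extends this cancellation to every ion number. Suppose the electrodes set the first $K$ multipoles to $U_k=\xi^kx_k$, where $1\le K<N$, and leave the others as in equation (6). *For Lebesgue-almost every $(a_{K+1},\dots,a_{(K+1)N})$ and all sufficiently small $\xi$, there are settings $x_1,\dots,x_K$, bounded as $\xi\to0$, for which*

$$W_1=\dots=W_K=0\quad\text{exactly},\qquad V_B=O\big(\xi^{(K+1)N}\big).\tag{7}$$

*No bounded settings give a barrier of smaller order, and nulling the same multipoles gives a barrier of order $\xi^N$.*

For ten ions, a homogeneous field alone turns $\xi^{10}$ into $\xi^{20}$. Eight electrodes have enough degrees of freedom for $K=3$, which gives $\xi^{40}$. Even to raise the exponent above $N$ by nulling, one would need control of the $N$th multipole.

The cancellation survives quantization. In units of $\hbar^2/(2MR^2)$, the many-body Hamiltonian is

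$$H=\sum_j(-i\partial_{\theta_j}-\nu)^2+gV.\tag{8}$$

Here $g$ is the ratio of the two energy units, about $6\times10^{10}$ for the trap above. The parameter $\nu$ is the enclosed magnetic flux in units of $2\pi\hbar/e$, shifted by $1/2$ for an even number of fermions. In a perfect ring with $g>N/8$, the ground state at $\nu=1/2$ is a doublet of counter-rotating states. Conservation of angular momentum protects this crossing. A stray potential generally opens it and suppresses the Aharonov–Bohm oscillation [12].

Our third result is that the crossing can be closed again. *Fix $N$, set $\nu=1/2$, and take any $g>N/8$ outside a discrete set. For every stray pattern of the form (6) and all sufficiently small $\xi$, some homogeneous field with $U_1=O(\xi)$ makes the two lowest levels of $H$ exactly degenerate.* The leading splitting is the modulus of a polynomial of degree $N$ in $U_1$, and an exact crossing lies near each of its roots.

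A degeneracy can be reached even when the stray potential is strong, if the flux is also adjusted. *For every $g>0$ and every bounded $U$, there are an added homogeneous field and a flux at which the ground state of $H$ is degenerate.* These points resemble the quenching of tunnel splittings in molecular magnets [13,14]. The second statement applies the known principle that a quantized charge pump must enclose a degeneracy [15,16].

These results are theoretical and concern static fields acting on ions confined to a circle. Radial motion, micromotion and field noise are not included. The numbers in equation (4) refer to the classical barrier, as in ref. [1]. Equation (7) and the first quantum statement are asymptotic, and we have not estimated how small $\xi$ must be or located the exceptional values of $g$. The cancellation is also sensitive to drift, since $W_1$ in general reappears linearly in the field error. A direct test would be to pin a ring of a few ions with a known quadrupole and map its tangential frequency against the homogeneous field. Equation (7) suggests that the frequency will collapse at isolated nonzero fields.

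## Methods

**Stiffness of the crystal.** Put $w(x)=1/\sin x$, $\beta_l=\pi l/N$, $\sigma_k=s_k/s_1$ and $d_l=w''(\beta_l)/2=s_l^{-3}-s_l^{-1}/2$. At the regular polygon, the Coulomb Hessian is diagonal in Fourier modes, with eigenvalues

$$\lambda_k=\sum_{l=1}^{N-1}d_l\sin^2k\beta_l,\qquad\lambda_1=\lambda.$$

For $1\le k,l\le N-1$ and $n\ge2$, we need four inequalities:

$$|\sin k\beta_l|\le\sigma_ks_l,\qquad\lambda_k\ge\mu\sigma_k^2,\qquad\lambda_k\ge\lambda,\qquad\frac{|w^{(n+1)}(\beta_l)|}{n!}\le(n+1)\,d_l\,s_l^{1-n}.\tag{9}$$

For the first, the case $l=1$ is an equality, and by symmetry we may take $k,l\le N/2$. The function $\sin lx/\sin x$ is non-negative and decreasing on $(0,\pi/l]$. On $[\pi/l,\pi/2]$ its modulus is at most $1/\sin(\pi/l)\le l/2$, whereas its value at $\beta_1$ is at least $2l/\pi$. Its modulus at $\beta_k$ is therefore at most its value at $\beta_1$, which is the claim.

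The second follows by keeping only the terms $l=1$ and $l=N-1$ in $\lambda_k$.

For the third, $d_l$ is positive and decreases with the cyclic distance $|l|$. Hence $\lambda_k$ is a non-negative combination of the complete sum $\sum_l\sin^2k\beta_l=N/2$ and the partial sums

$$\sum_{|l|\le J}\sin^2k\beta_l=\frac12\Big[2J+1-\frac{\sin k\beta_{2J+1}}{s_k}\Big],\qquad2J+1<N,$$

with coefficients independent of $k$. By the first inequality, each partial sum is smallest at $k=1$.

For the fourth, use $w(x)=\sum_{m\in\mathbb Z}(-1)^m/(x-m\pi)$ and $|\beta_l-m\pi|\ge s_l$. These give

$$\frac{|w^{(n+1)}(\beta_l)|}{(n+1)!}\le s_l^{2-n}\sum_m(\beta_l-m\pi)^{-4}=s_l^{2-n}\Big(s_l^{-4}-\tfrac23s_l^{-2}\Big)\le d_ls_l^{1-n}.$$

Finally, $w''\ge1$ on $(0,\pi)$. At any ordered configuration, the Coulomb Hessian on a vector $v$ with $\sum_jv_j=0$ is therefore at least

$$\frac14\sum_{i<j}(v_i-v_j)^2=\frac N4\sum_jv_j^2.\tag{10}$$

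**The barrier bound.** We let $u$ be complex and treat all the $U_p$ as independent complex numbers. Write $u_j=\sum_{k=1}^{N-1}\hat u_ke^{2\pi ijk/N}$ and introduce the norms

$$\|u\|=\sum_k\sqrt{\lambda_k/\mu}\,|\hat u_k|,\qquad\|U\|=\sum_{p\ne0}|p||U_p|e^{|p|\rho}.$$

By equation (9), $\|u\|\le1/5$ implies $\sum_k\sigma_k|\hat u_k|\le1/5$ and $\sum_k|\hat u_k|\le\rho$. The quantities $y_{j,l}=(u_{j+l}-u_j)/2$ have Fourier coefficients in $j$ of modulus $|\hat u_k\sin k\beta_l|$, so $|y_{j,l}|\le s_l/5$.

At $\phi=0$, the gradient of $V$ is

$$\partial_jV=-\frac14\sum_{l=1}^{N-1}\big[w'(\beta_l+y_{j,l})-w'(\beta_l+y_{j-l,l})\big]+F_j,\qquad F_j=U'(2\pi j/N+u_j).$$

The linear part of the Coulomb term has Fourier coefficients $\lambda_k\hat u_k$. Call its nonlinear part $G_j$. Stationarity at fixed $\phi$ is then the fixed-point equation

$$\hat u_k=-(\hat G_k+\hat F_k)/\lambda_k,\qquad1\le k\le N-1.\tag{11}$$

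Expand $w'$ in powers of $y$. Apply the fourth inequality of (9) to the coefficients, and the first to all but one factor of $y$. This gives

$$|\hat G_k|\le\frac12\sum_{n\ge2}(n+1)\sum_{k_1+\dots+k_n\equiv k}\Big[\sum_ld_l|\sin k\beta_l\,\sin k_1\beta_l|\Big]\,|\hat u_{k_1}|\prod_{i=2}^n\sigma_{k_i}|\hat u_{k_i}|,$$

where the congruence is modulo $N$. By the Cauchy–Schwarz inequality, the bracket is at most $\sqrt{\lambda_k\lambda_{k_1}}$. Hence

$$\sum_k\frac{|\hat G_k|}{\sqrt{\lambda_k\mu}}\le\frac12\sum_{n\ge2}(n+1)5^{-n}=0.08125.$$

The sum of the moduli of Fourier coefficients is submultiplicative, so $\sum_k|\hat F_k|\le\|U\|$. The right side of equation (11) thus has norm at most $0.08125+\|U\|/\sqrt{\lambda\mu}$. For $\|U\|<0.1185\sqrt{\lambda\mu}$, it maps the ball $\|u\|<1/5$ into the ball of radius 0.19975.

By the Earle–Hamilton theorem [17], a holomorphic map that sends a bounded domain strictly inside itself has a unique fixed point, to which its iterates converge. The iterates of $u=0$ are bounded and holomorphic in $U$, so the fixed point is holomorphic in $U$. So is the value $\mathcal W(U)$ of $V$ at that point.

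A change of $\phi$ replaces $U$ by $U^\phi$, where $U^\phi_p=U_pe^{ip\phi}$. For a real potential and real $\phi$, uniqueness makes the fixed point real, and $|y_{j,l}|\le s_l/5$ keeps the ions ordered. Equation (10) and $\max|U''|<N/4$ make $V$ strictly convex in $u$. The fixed point is therefore the global minimizer, and $W(\phi)=\mathcal W(U^\phi)$.

Since $\|U^\phi\|=S(\operatorname{Im}\phi,\rho)$, this formula continues $W$ to the strip $|\operatorname{Im}\phi|\le\eta$. Stationarity and the rotational invariance of the Coulomb energy give $W'(\phi)=\sum_jU'(\theta_j)$. Using $|e^{ipu_j}-1|\le e^{|p|\rho}-1$, we find throughout the strip

$$\Big|W'(\phi)-\sum_jU'(\phi+2\pi j/N)\Big|\le N\Delta.$$

The coefficient of $e^{imN\phi}$ in this difference is $imN(W_m-NU_{mN})$. Shifting its Fourier integral to $\operatorname{Im}\phi=-\eta$ proves the first part of equation (3). Because $mN|U_{mN}|e^{mN\eta}\le S(\eta,0)$, we also obtain

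$$|W_m|\le S(\eta,\rho)\,e^{-mN\eta}/m.\tag{12}$$

Equation (2) now gives the second part.

**Fifteen ions.** For $R=45$ μm, the energy unit is $k_B\times0.1857$ K and $p|U_p|=1.4063\,E_p/(\text{V/m})$. For $N=15$, we have $\lambda=22.297$ and $\mu=9.412$. Thus $\rho<0.13$ and $0.118\sqrt{\lambda\mu}>1.70$.

Let $\Gamma(y)=(y+by^4)/(1-y)$, with $b=0$ for equation (4) and $b=29$ for the looser tolerance. Summing the geometric series gives

$$S(\eta,\rho)\le2.391\big[\Gamma(e^{\rho+\eta}/17)+\Gamma(e^{\rho-\eta}/17)\big].$$

Term by term, $\Delta$ is at most this expression minus its value at $\rho=0$.

For $b=0$ and $e^\eta=6$, we get $S<1.64$ and $\Delta<0.31$. For $b=29$ and $e^\eta=4.25$, we get $S<1.63$ and $\Delta<0.44$. In both cases $\max|U''|<0.4$ and $4N\sum_m|U_{mN}|<2\times10^{-16}$. Equations (2) and (3) give $V_B<2\times10^{-16}+4\Delta/(e^{15\eta}-1)$. This is below $2.65\times10^{-12}$ and $6.7\times10^{-10}$, respectively, which are the bounds quoted above.

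**The geometric rate.** Define $\alpha$ by $\sinh\alpha=h/R$, so that the right side of equation (5) is $e^{-\alpha}$. The stray potential at position $\mathbf r$ on the ring is the integral of the surface deviation against the Poisson kernel $(h/2\pi)[h^2+(\mathbf r-\mathbf r')^2]^{-3/2}$.

For complex $\theta$, the imaginary part of $\mathbf r$ has length $\zeta=R|\sinh\operatorname{Im}\theta|$. The bracket has real part $h^2-\zeta^2+|\operatorname{Re}\mathbf r-\mathbf r'|^2$. For $\zeta<h$, the potential is therefore holomorphic and bounded by $\Phi_0h/\sqrt{h^2-\zeta^2}$. Thus $|U_p|\le Ce^{-p\eta'}$ for every $\eta'<\alpha$, with $C$ independent of the pattern.

As $N\to\infty$, we have $\mu\sim2N/\pi$ and $\lambda\sim(2N/\pi)\ln N$, so $\rho\to0$. For any $\eta<\alpha$, the quantity $S(\eta,\rho)$ stays bounded while both thresholds for equation (3) diverge. Hence $\limsup B_N^{1/N}\le e^{-\alpha}$.

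For the lower bound, take the surface pattern $\Phi_0J_N(\kappa r)\cos N\theta$ with $\kappa R=N\operatorname{sech}\alpha$. On the ring it gives $U=A_N\cos N\theta$, where $A_N$ is a fixed multiple of $e^{-\kappa h}J_N(\kappa R)$. Debye's formula [18],

$$J_N(N\operatorname{sech}\alpha)\sim\frac{e^{N(\tanh\alpha-\alpha)}}{\sqrt{2\pi N\tanh\alpha}},$$

and $\kappa h=N\tanh\alpha$ give $A_N^{1/N}\to e^{-\alpha}$. The regular polygon is stationary at every fixed $\phi$, and for large $N$ it is the minimizer by equation (10). So $V_B=2NA_N$, which proves equation (5).

**Weak stray potentials.** Let $X(U)$ be holomorphic near $U=0$ and satisfy $X(U^\phi)=e^{in\phi}X(U)$ with $n>0$. The Fourier coefficient $W_m$ of $\mathcal W(U^\phi)$ is such a function, with $n=mN$. Continue this identity to $e^{i\phi}=\tau/\xi$, where $\tau$ is small and fixed. For the potentials of equation (6),

$$\xi^{-n}X(U)=\tau^{-n}X(\tilde U),\qquad\tilde U_p=\tau^pa_p(\xi),\qquad\tilde U_{-p}=(\xi^2/\tau)^p\,\overline{a_p(\xi)}\qquad(p\ge1).$$

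As $\xi\to0$, the sequence $\tilde U$ converges in norm to one with only positive indices. The covariance allows only Taylor monomials whose indices add up to $n$, and finitely many of these have all indices positive. Therefore

$$\xi^{-n}X(U)\to P(a_1,\dots,a_n),\tag{13}$$

where $P$ is a polynomial. The convergence is uniform when the controls range over a compact set.

**Cancellation with $K$ multipoles.** Equation (11), solved to first order, gives the energy to second order:

$$P_m=Na_{mN}+\frac N2\sum_{\substack{p+p'=mN\\p,p'\ge1,\ N\nmid p}}\frac{pp'}{\lambda_p}a_pa_{p'}+\text{terms of degree at least three}.\tag{14}$$

The index of $\lambda_p$ is taken modulo $N$, and $a_{mN}$ occurs only in the first term.

Let $x=(a_1,\dots,a_K)$, and let $z$ collect the other $a_p$ with $p<KN$ and $N\nmid p$. Solving $P_1=\dots=P_K=0$ in succession gives the equivalent system $a_{mN}=Q_m(x,z)$ for $m\le K$. The $Q_m$ are polynomials, and equation (14) gives

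$$\frac{\partial Q_m}{\partial x_k}=-\frac{k(mN-k)}{\lambda_k}\,a_{mN-k}+\text{terms of degree at least two}.$$

Evaluate this at $a_p=\delta$ for $p=N-1,2(N-1),\dots,K(N-1)$, with all other entries of $(x,z)$ equal to zero. Since $K<N$, the equation $mN-k=m'(N-1)$ forces $k=m'=m$. The matrix is thus $\delta$ times an invertible diagonal matrix, plus $O(\delta^2)$.

The polynomial map $(x,z)\mapsto(Q(x,z),z)$ of $\mathbb C^{K(N-1)}$ to itself therefore has a Jacobian that is not identically zero. For such a map, every point outside a proper algebraic subset has a finite, nonzero number of preimages [19]. For almost every stray pattern, the system $P_1=\dots=P_K=0$ thus has finitely many roots $x$, and at least one.

An isolated zero of a holomorphic map has positive Brouwer degree. By equation (13), the continuous map $x\mapsto(\xi^{-mN}W_m)_{m\le K}$ has an exact zero near each root when $\xi$ is small. The same argument tolerates a sufficiently small admixture of higher multipoles in the controls. Equation (12) with $e^\eta=\tau/\xi$ gives $\sum_{m>K}|W_m|=O(\xi^{(K+1)N})$, which proves equation (7).

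For optimality, $P_{K+1}$ is $Na_{(K+1)N}$ plus terms independent of that coefficient. For all but finitely many of its values, $P_{K+1}$ vanishes at none of the roots. Then $\max_{m\le K+1}|P_m|$ has a positive lower bound on each compact set of controls. Equations (2) and (13) bound $V_B$ below by a constant times $\xi^{(K+1)N}$. Likewise $P_1\ne0$ at $x=0$ for almost every pattern, so nulling gives order $\xi^N$.

**The quantum doublet.** Finite Coulomb energy forces the wavefunction to vanish when two ions meet. We therefore work on ordered configurations with Dirichlet conditions, and identify $(\theta_1,\dots,\theta_N)$ with $(\theta_2,\dots,\theta_N,\theta_1+2\pi)$. Let $T$ be the kinetic energy and $V_C$ the Coulomb energy. Hardy's inequality gives

$$0\le V_C\le\delta T+C/\delta\qquad\text{for every }\delta>0,\tag{15}$$

with $C$ depending only on $N$. Let $L$ be the total angular momentum and $\Theta=\sum_j\theta_j$. Multiplication by $e^{i\Theta}$ raises $L$ by $N$ and maps $H(\nu)$ to $H(\nu+1)$.

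At $U=0$, the Hamiltonian separates as $H=(L-N\nu)^2/N+H_{\rm int}$. Here $H_{\rm int}=-\nabla_u^2+gV_C$ acts on a simplex. Its ground state $\chi$ is positive and invariant under relabelling, so it occurs only with $L\in N\mathbb Z$.

By equation (10), $gV_C-\omega^2|u|^2$ is convex for $\omega^2=gN/8$. Two theorems of Brascamp and Lieb [20] then apply. First, $\chi$ equals $e^{-\omega|u|^2/2}$ times a log-concave function. Second, the measure $\chi^2$ consequently satisfies a Poincaré inequality with constant $1/(2\omega)$. The gap of $H_{\rm int}$ is thus at least $2\omega$, which exceeds $N/4$ when $g>N/8$. At $\nu=1/2$, the ground level $E_0$ is therefore an isolated doublet $|0\rangle$, $|N\rangle=e^{i\Theta}|0\rangle$, labelled by $L$.

For small $U$, let $\Pi$ be the spectral projection of this doublet, which is holomorphic in $U$ [21]. Form the $2\times2$ matrices

$$\mathsf G_{ab}=\langle a|\Pi|b\rangle,\qquad\mathsf M_{ab}=\langle a|(H-E_0)\Pi|b\rangle,\qquad\mathsf H=\mathsf G^{-1/2}\mathsf M\,\mathsf G^{-1/2}.$$

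For a real potential, $\mathsf H$ is Hermitian and its eigenvalues are the two lowest levels measured from $E_0$. Complex conjugation followed by $e^{i\Theta}$ commutes with $H$ and exchanges the two basis states. The diagonal entries of $\mathsf H$ are therefore equal, and the splitting is exactly $2|\mathsf H_{N0}|$.

Rotating the potential by $\phi$ multiplies $\mathsf H_{N0}$ by $e^{iN\phi}$, so equation (13) applies with $n=N$. To find the coefficient of $a_1^N$, keep only $U_1$. The perturbation then only raises $L$, and the coefficient is $g^Nc(g)$, where

$$c(g)=\langle N|Z\mathcal R_{N-1}Z\cdots\mathcal R_1Z|0\rangle,\qquad Z=\sum_je^{i\theta_j}.$$

Here $\mathcal R_L=(E_0-H)^{-1}$ is the unperturbed resolvent in the sector $L$.

By equation (15), the unperturbed Hamiltonian is an analytic family in $g$ with compact resolvent [21]. The state $\chi$ is nondegenerate for every real $g$. At $g=0$, the Dirichlet problem is equivalent to free fermions [22] with kinetic momenta in $\mathbb Z+N/2$. The doublet is then the whole ground level, so every $\mathcal R_L$ exists there. By the analytic Fredholm theorem, $c(g)$ is meromorphic near $[0,\infty)$.

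For free fermions in the potential $2t\cos\theta$, the doublet splitting is the $N$th Mathieu gap. To leading order, this gap is $2|t|^N/[(N-1)!]^2$ [23]. Hence $|c(0)|=[(N-1)!]^{-2}\ne0$, and the zeros of $c$ form a discrete set. Outside this set, the limit of $\xi^{-N}\mathsf H_{N0}$ has degree $N$ in $a_1$ for every stray pattern. The degree argument above gives an exact zero of $\mathsf H_{N0}$ near each root.

**Strong stray potentials.** Add to $V$ the homogeneous field $f\sum_j[1-\cos(\theta_j-\varphi)]$, where $(f,\varphi)$ are polar coordinates in the plane of fields. We first show that the ground state is nondegenerate for large $f$.

Without $V_C$ and $U$, the system consists of free fermions in one deep well. Its two lowest levels are of order $\sqrt f$ and differ by $\sqrt{2gf}\,[1+o(1)]$, uniformly in $\nu$. By the min–max principle and equation (15) with $\delta=f^{-1/4}$, restoring $V_C$ and $tU$ with $0\le t\le1$ shifts these levels by $O(f^{1/4})$. The ground state is therefore nondegenerate for all $f\ge f_0$, with $f_0$ independent of $t$, $\varphi$ and $\nu$.

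Suppose it were also nondegenerate for all $f\le f_0$ and all $\nu$. Switch $U$ off continuously as $f$ goes from $f_0$ to $2f_0$. The region $f\le2f_0$, $0\le\nu\le1$ is contractible, so we can choose a continuous normalized ground state $\psi$ on it. Then

$$\psi|_{\nu=1}=\gamma\,e^{i\Theta}\psi|_{\nu=0}$$

for a phase factor $\gamma$ that is continuous on the disk $f\le2f_0$. In particular, $\gamma$ does not wind around the rim.

On the rim $U=0$, so $\psi(\varphi,\nu)=\Lambda(\varphi,\nu)e^{-i\varphi L}\psi(0,\nu)$ for a continuous phase factor $\Lambda$. Its winding number in $\varphi$ is independent of $\nu$. The relation $e^{-i\varphi L}e^{i\Theta}=e^{-iN\varphi}e^{i\Theta}e^{-i\varphi L}$ gives

$$\gamma(\varphi)=\gamma(0)\,e^{-iN\varphi}\,\Lambda(\varphi,1)/\Lambda(\varphi,0).$$

This winds $-N$ times, which is a contradiction. The ground state is therefore degenerate for some flux and some $f<f_0$, where the stray potential is at full strength.
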